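\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\Lap}{\mathsf{Laplace}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
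\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vxs}{\vx_\star}
\newcommand{\hvx}{\hat{\vx}}
\newcommand{\hr}{\hat{r}}
\newcommand{\reff}{r^{(0.9)}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inprod}[2]{\langle#1,#2\rangle}
\newcommand{\Par}[1]{\left(#1\right)}

\title{Private Geometric Median in Nearly-Linear Time:\\ A Short Proof via the Trimmed Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric median of $n$ points in $\R^d$ minimizes the average distance to them. Kumar, Liu, Tian, and Yang \cite{KLTY25} proved that this objective can be approximated to a factor $1+\alpha$ under $(\eps,\delta)$-differential privacy, from $n \gtrsim \frac{\sqrt d}{\alpha\eps}$ samples and in time $\widetilde O(nd + \frac d{\alpha^2})$. We give a short proof of their theorem, with smaller logarithmic factors in both bounds. It rests on one deterministic observation: if a ball of radius $\rho$ holds three quarters of the data, then replacing a data point moves the coordinate-wise trimmed mean by $O(\frac\rho n)$ in Euclidean norm, in every dimension. This removes all pairwise comparisons, subsampling, and outlier filtering from the warm start. We then refine the trimmed mean by the localization method of \cite{FKT20} with proximal steps.
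\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{geometric median} of a dataset $\calD = (\vx_i)_{i\in[n]}$ in $\R^d$ is a point
\[
\vxs \in \arg\min_{\vx\in\R^d} f_\calD(\vx), \text{ where } f_\calD(\vx) := \frac1n\sum_{i\in[n]}\norm{\vx-\vx_i}.
\]
Its location is governed by the bulk of the data, however far away a small fraction of the points may lie. One would like a differentially private (DP) estimate to behave in the same way. Its error should be measured against the \emph{effective radius} $\reff$, the smallest radius of a ball around $\vxs$ holding at least $0.9n$ data points. General-purpose private optimizers instead have error proportional to an a priori bound $R \ge \max_i \norm{\vx_i}$, which can be far larger.

Haghifam, Steinke, and Ullman \cite{HSU24} first obtained error proportional to an effective radius, and hence a multiplicative approximation of $f_\calD(\vxs)$. Their algorithms take time at least quadratic in $n$. Kumar, Liu, Tian, and Yang \cite{KLTY25} brought the runtime down to $\widetilde O(nd+\frac d{\alpha^2})$.\footnote{The symbols $\widetilde O$ and $\gtrsim$ suppress polylogarithmic factors in $d, \frac1\alpha,\frac1\eps,\frac1\delta,\frac Rr$. In asymptotic bounds, every logarithm is read as at least $1$. Numbered statements of \cite{KLTY25} refer to the arXiv version of May 2025.} Theirs is the only proof of this result that we know of. The purpose of this paper is to give a simpler one.

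\subsection{Our results}

As in both earlier works, the algorithm is given $R$ and a crude lower estimate $r$ of the effective radius.

\begin{theorem}[informal, see Theorem~\ref{thm:main}]\label{thm:intro}
There is an $(\eps,\delta)$-DP algorithm that, if $0<r\le 4\reff$, finds $\hvx$ with $f_\calD(\hvx)\le(1+\alpha)f_\calD(\vxs)$ with probability $\ge 1-\delta$. Its sample complexity and runtime are, respectively,
\[
O\Par{\frac{\sqrt{d\log\frac1\delta}+\log\frac1\delta}{\alpha\eps}+\frac{\log\log\frac Rr}{\eps}}
\quad\text{and}\quad
O\Par{\Par{nd+\frac d{\alpha^2}}\log\frac1\delta+n\log\frac Rr}.
\]
\end{theorem}

For comparison, let $\Lambda := \log(\frac1\delta\log\frac{d}{\alpha\delta\eps})$. The main result of \cite{KLTY25}, their Theorem 4, reaches the same conclusion with the bounds
\[
O\Par{\frac{\sqrt d\,\Lambda^{2.5}}{\alpha\eps}+\frac{\log\log\frac Rr}{\eps}}
\quad\text{and}\quad
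O\Par{nd\log\Par{\frac Rr}\log\Par{\frac{d\log\frac Rr}{\alpha\delta\eps}}+\frac{d\Lambda}{\alpha^2}}.
\]
Theorem~\ref{thm:intro} is at least as strong for all values of the parameters. We also recover the additive error $O(\alpha\reff)$ that their proof provides.

The term $\frac1\eps\log\log\frac Rr$ needs a comment. It is missing from the printed statement of their Theorem 4, but is a hypothesis of their Theorem 3, which the proof of Theorem 4 invokes. We have restored it above. Appendix~\ref{app:aspect} shows that the statement is false if $n$ is allowed no dependence on $\frac Rr$.

\subsection{Our techniques}

We keep the plan of \cite{HSU24, KLTY25}: find a radius and a centerpoint giving a constant-factor approximation, then boost the accuracy. Those works find the radius first. With no center available, they must compare data points to each other. To do this quickly, \cite{KLTY25} subsample the comparisons, once for the radius and once more in a variant of FriendlyCore \cite{TCKMS22} that filters and averages the points. The resulting sensitivity bounds hold only with high probability, and the analysis takes five lemmas (their Lemmas 5--9). We reverse the order of the two tasks, and most of the simplification comes from this.

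\paragraph{Centerpoint estimation.} In each coordinate, we average the middle third of the values. This takes $O(nd)$ time and needs no radius. One might expect a coordinate-wise rule to lose a factor $\sqrt d$. However, if a ball of radius $\rho$ holds most of the data, then by Chebyshev's inequality the widths of the $d$ middle thirds form a vector of Euclidean norm $O(\rho)$. Replacing a point changes each average by about $\frac1n$ times the corresponding width, so the center moves by $O(\frac\rho n)$ (Lemma~\ref{lem:trim}).

\paragraph{Radius estimation.} This center is stable enough to be used before it is privatized. We score a candidate radius by the average of the $n$ truncated distances to the center. After a cap, the score has worst-case sensitivity $O(\frac1n)$, so the sparse vector technique applies as it stands. The radius it selects also tells us how much noise the center needs, so no separate test of concentration is required.

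\paragraph{Boosting.} Here we follow the outline of \cite{KLTY25}, which adapts the phased SGD of \cite{FKT20} using shrinking balls and sampling with replacement. We change the update so that it stops at the sampled data point instead of passing it. This is a proximal step, so it is nonexpansive, and their approximate contractivity argument is not needed. The trimmed mean enters as the first iterate. One likelihood ratio calculation then covers all the Gaussian noise, including that of the warm start, and one martingale covers the sampling error of all phases.

\subsection{Related work}

\paragraph{Differentially private convex optimization.} The tools in our boosting phase are known. Incremental proximal methods are analyzed in \cite{Ber11}, and \cite{HRS16} derive the stability of SGD from nonexpansive updates. A proximal step is a gradient step on the Moreau envelope, which \cite{BFTT19} used for private non-smooth optimization. Closest to our use is \cite{BGM21}, who combine the envelope with \cite{FKT20} to optimize non-smooth generalized linear losses in nearly-linear time.

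\paragraph{Trimmed means.} Trimming and private scale estimation go back to \cite{DL09} in the privacy literature, and \cite{BS19} compute the local sensitivity of the one-dimensional trimmed mean. Dimension-free bounds on the \emph{error} of the coordinate-wise trimmed mean, like the first half of Lemma~\ref{lem:trim}, are known in Byzantine-robust learning \cite{AFG+23}. Coordinate-wise robust statistics, together with a softened pairwise concentration score, are used in \cite{GKLM25} to control $\ell_\infty$ sensitivity. We have not seen the Euclidean \emph{sensitivity} bound of Lemma~\ref{lem:trim}, or its use for radius estimation, in earlier work.

\section{Preliminaries}

The proof of Theorem~\ref{thm:main} takes three textbook results as given: Facts~\ref{fact:azuma} and~\ref{fact:svt} below, and linear-time selection \cite{BFPRT73}.

\subsection{Notation and probability basics}

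We write $\ball(\vp,\rho)$ for the closed Euclidean ball with center $\vp$ and radius $\rho$. Projection onto a ball $\calK$ is denoted $\Pi_\calK$; it does not increase distances. The centered Laplace distribution $\Lap(\lambda)$ has $\Pr[|X|\ge s]=e^{-s/\lambda}$. Runtimes count real arithmetic operations and draws of scalar random variables.

Fix $(\alpha,\eps,\delta)\in(0,1]^3$ and $0<r\le 8R$. Outside the appendix, all data lie in $\ball(\mathbf 0,R)$, and we assume
\begin{equation}\label{eq:n}
n\ge C\Par{\frac{\sqrt{L(d+L)}}{\alpha\eps}+\frac{\log J}{\eps}},
\text{ where } L:=\log\frac4\delta,\quad J:=\left\lceil\log_2\frac{200R}{r}\right\rceil,
\end{equation}
and $C$ is a large universal constant. Note that $L>1$ and $J\ge5$.

For $\vg\sim\Nor(\mathbf 0,\id_d)$ we have $\E\exp(\frac14\norm{\vg}^2)=2^{d/2}$, so Markov's inequality gives
\begin{equation}\label{eq:gauss}
\Pr\left[\norm{\vg}>2\sqrt{d+s}\right]\le e^{-s}\text{ for all } s\ge0.
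\end{equation}

\begin{fact}[Azuma--Hoeffding]\label{fact:azuma}
Let $(X_\ell)$ be a finite martingale difference sequence and let $(a_\ell)$ be constants. Suppose that each $X_\ell$ either satisfies $|X_\ell|\le a_\ell$, or is conditionally Gaussian with variance $\le a_\ell^2$ given the past. Then $\sum_\ell X_\ell\le (2L\sum_\ell a_\ell^2)^{1/2}$, except with probability $e^{-L}=\frac\delta4$.
\end{fact}

\subsection{Differential privacy}

Two datasets of size $n$ are \emph{neighbors} if they differ in one entry. An algorithm $\calA$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\calA(\calD)\in\calE]\le e^\eps\Pr[\calA(\calD')\in\calE]+\delta$ for all neighbors $\calD,\calD'$ and all events $\calE$. A real function of the dataset has \emph{sensitivity} $\Delta$ if its values on neighbors differ by at most $\Delta$. We state the privacy of $\mathsf{AboveThreshold}$ with the signs of the queries reversed.

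\begin{fact}[Theorem 3.23, \cite{DR14}]\label{fact:svt}
Let $q_0,\dots,q_J$ have sensitivity $\Delta$, let $\tau\in\R$, and let $\eps'>0$. Draw $\nu\sim\Lap(\frac{2\Delta}{\eps'})$ and $\nu_0,\dots,\nu_J\sim\Lap(\frac{4\Delta}{\eps'})$ independently. Reporting the first $j$ with $q_j(\calD)+\nu_j\le\tau+\nu$, or that there is none, is $(\eps',0)$-DP.
\end{fact}

We also use the standard composition bound for Gaussian noise (cf.\ \cite{BS16}). We need it for one fixed pair of inputs, so we include the proof.

\begin{lemma}\label{lem:gauss}
Let $P$ be the law of a sequence $(\vc_0,\dots,\vc_K)$ in which, given the earlier terms, $\vc_k\sim\Nor(\vy_k,\sigma_k^2\id_d)$ for a function $\vy_k$ of those terms. Define $P'$ in the same way from functions $\vy'_k$. Suppose $\norm{\vy_k-\vy'_k}\le\mu_k\sigma_k$ pointwise, for constants with $\sum_k\mu_k\le\mu:=\frac{\eps}{4\sqrt L}$. Then $P(\calE)\le e^{\eps/2}P'(\calE)+\frac\delta4$ for every event $\calE$.
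\end{lemma}
\begin{proof}
Let $\vv_k:=(\vy_k-\vy_k')/\sigma_k$ and $\vg_k:=(\vc_k-\vy_k)/\sigma_k$. Dividing the densities gives
\[
\log\frac{\mathrm dP}{\mathrm dP'}=\sum_k\inprod{\vv_k}{\vg_k}+\frac12\sum_k\norm{\vv_k}^2 .
\]
Under $P$, each $\vg_k$ is standard Gaussian given the past. By Fact~\ref{fact:azuma} and $\sum_k\mu_k^2\le\mu^2$, the right side is at most $\mu\sqrt{2L}+\frac{\mu^2}2\le\frac\eps2$ outside an event of $P$-probability at most $\frac\delta4$.
\end{proof}

\subsection{Geometric median}

We abbreviate $f:=f_\calD$ and $f_i:=\norm{\cdot-\vx_i}$, and fix any minimizer $\vxs$. Call a ball \emph{heavy} for $\calD$ if it contains $\vx_i$ for at least $\frac{3n}4$ indices $i$. The next lemma is standard; its second part is a case of Lemma 24 of \cite{CLMPS16}.

\begin{lemma}\label{lem:gm}
We have $\reff\le\min(2R,10f(\vxs))$. If $\ball(\vp,\rho)$ is heavy, then $\norm{\vxs-\vp}\le3\rho$.
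\end{lemma}
\begin{proof}
Projecting a point outside $\ball(\mathbf 0,R)$ onto that ball strictly decreases every $f_i$. Hence $\norm{\vxs}\le R$ and $\reff\le2R$. At least $\frac n{10}$ indices have $f_i(\vxs)\ge\reff$, so $\reff\le10f(\vxs)$.

Suppose $s:=\norm{\vxs-\vp}>3\rho$. Then $f_i(\vxs)-f_i(\vp)$ is at least $s-2\rho>\frac s3$ for points in the heavy ball, and at least $-s$ for the others. Averaging gives $f(\vxs)>f(\vp)$, a contradiction.
\end{proof}

In particular, $r\le4\reff$ implies our standing assumption $r\le8R$.

\section{Constant-Factor Approximation}\label{sec:constant}

In this section, we find a heavy ball of radius $O(\max(r,\reff))$. Its radius is private. Its center is only stable, and receives its noise in Section~\ref{sec:boost}.

\subsection{Centerpoint estimation}

Let $b:=\lfloor\frac n3\rfloor$. The \emph{trimmed mean} $\vm(\calD)\in\R^d$ is defined one coordinate at a time: discard the $b$ smallest and the $b$ largest values, and average the other $n-2b$. Each coordinate takes two selections and one scan, so $\vm(\calD)$ is computable in $O(nd)$ time.

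\begin{lemma}\label{lem:trim}
Let $\ball(\vp,\rho)$ be heavy for $\calD$, and let $\calD'$ be any neighbor of $\calD$. Then
\[
\norm{\vm(\calD)-\vp}\le4\rho\quad\text{and}\quad\norm{\vm(\calD)-\vm(\calD')}\le\frac{24\rho}n.
\]
\end{lemma}
\begin{proof}
Translate so that $\vp=\mathbf 0$. Let $G:=\{i:\norm{\vx_i}\le\rho\}$, and for $j\in[d]$ define $s_j\ge0$ by
\[
s_j^2:=\frac1n\sum_{i\in G}x_{ij}^2,\quad\text{so that}\quad\sum_{j\in[d]}s_j^2\le\rho^2 .
\]
It is enough to prove both bounds in each coordinate $j$, with $s_j$ in place of $\rho$.

Let $a_1\le\dots\le a_n$ and $a'_1\le\dots\le a'_n$ be the sorted $j$th coordinates of $\calD$ and $\calD'$. At most $\frac n{16}$ indices in $G$ have $|x_{ij}|>4s_j$, and at most $\frac n4$ indices lie outside $G$. Since $n\ge48$ by \eqref{eq:n}, we have $\frac{n}{16}+\frac n4<b$. Therefore
\[
-4s_j\le a_b\le a_{n-b+1}\le4s_j,
\]
which gives the first bound. Replacing one value shifts ranks by at most one, so $a_{\ell-1}\le a'_\ell\le a_{\ell+1}$ for $1<\ell<n$. Summing and telescoping,
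\[
\Bigg|\sum_{\ell=b+1}^{n-b}(a'_\ell-a_\ell)\Bigg|\le a_{n-b+1}-a_b\le8s_j .
\]
Dividing by $n-2b\ge\frac n3$ gives the second bound.
\end{proof}

\subsection{Radius estimation}

As in \cite{HSU24,KLTY25}, we run $\mathsf{AboveThreshold}$ over a doubling grid of radii. Our score for a radius $\rho>0$ is
\[
q(\calD,\rho):=\min\Bigg\{\frac14,\ \frac1n\sum_{i\in[n]}\min\Par{1,\frac{\norm{\vx_i-\vm(\calD)}}{\rho}}\Bigg\}.
\]
Each point outside $\ball(\vm(\calD),\rho)$ contributes $1$ to the sum, so
\begin{equation}\label{eq:heavy}
q(\calD,\rho)<\tfrac14\implies\ball(\vm(\calD),\rho)\text{ is heavy for }\calD.
\end{equation}

\begin{algorithm}[ht]
\caption{$\mathsf{Radius}(\calD)$}\label{alg:radius}
\begin{algorithmic}[1]
\STATE Draw $\nu\sim\Lap(\frac{100}{n\eps})$ and $\nu_0,\dots,\nu_J\sim\Lap(\frac{200}{n\eps})$ independently
\STATE \textbf{Return:} $\hr\gets2^jr$ for the first $j$ with $q(\calD,2^jr)+\nu_j\le\frac15+\nu$, taking $j=J$ if there is none
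\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:radius}
Algorithm~\ref{alg:radius} is $(\frac\eps2,0)$-DP. For every $\calD$, with probability $\ge1-\frac\delta4$, the ball $\ball(\vm(\calD),\hr)$ is heavy for $\calD$ and $\hr\le\max(r,200\reff)$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:svt}, privacy follows once $q(\cdot,\rho)$ has sensitivity $\frac{25}n$. If two neighbors both score $\frac14$, there is nothing to show. Otherwise, by \eqref{eq:heavy} and Lemma~\ref{lem:trim}, their trimmed means are within $\frac{24\rho}n$ of each other. The summand of the replaced point then changes by at most $1$, and every other summand by at most $\frac{24}n$, as required.

For utility, apply Lemma~\ref{lem:trim} to the heavy ball $\ball(\vxs,\reff)$. It shows that at least $0.9n$ points are within $5\reff$ of $\vm(\calD)$. Hence $q(\calD,\rho)\le0.1+0.05$ whenever $\rho\ge100\reff$. The grid contains such a $\rho$, because $2^Jr\ge200R\ge100\reff$.

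All $J+2$ Laplace variables have magnitude less than $\frac1{40}$, except with probability $(J+2)e^{-n\eps/8000}\le\frac\delta4$, by \eqref{eq:n}. In that case the test passes no later than the first grid value $\ge100\reff$, which bounds $\hr$. Any value that passes has score less than $\frac15+\frac1{20}=\frac14$, so \eqref{eq:heavy} applies.
\end{proof}

\section{Boosting Approximations via Proximal Steps}\label{sec:boost}

In this section, we state and analyze the full algorithm. Let $\Step_{\vx,\eta}(\vz)$ be the point reached by moving from $\vz$ straight toward $\vx$ for a distance $\min(\eta,\norm{\vz-\vx})$. This is the proximal map of $\eta\norm{\cdot-\vx}$, and it has the two usual properties of such maps (cf.\ \cite{Ber11}).

\begin{lemma}\label{lem:step}
Fix $\vx\in\R^d$ and $\eta>0$. Write $h:=\norm{\cdot-\vx}$ and $\vz^+:=\Step_{\vx,\eta}(\vz)$. For all $\vz,\vw,\vu\in\R^d$,
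\[
\norm{\vz^+-\vw^+}\le\norm{\vz-\vw}
\quad\text{and}\quad
h(\vz)-h(\vu)\le\frac{\norm{\vz-\vu}^2-\norm{\vz^+-\vu}^2}{2\eta}+\frac\eta2 .
\]
\end{lemma}
\begin{proof}
The vector $(\vz-\vz^+)/\eta$ has norm at most $1$, and is the unit vector along $\vz^+-\vx$ unless $\vz^+=\vx$. So it is a subgradient of $h$ at $\vz^+$:
\begin{equation}\label{eq:subgrad}
\inprod{\vz-\vz^+}{\vu-\vz^+}\le\eta\,(h(\vu)-h(\vz^+)).
\end{equation}
Adding \eqref{eq:subgrad} for the pairs $(\vz,\vw^+)$ and $(\vw,\vz^+)$ gives $\norm{\vz^+-\vw^+}^2\le\inprod{\vz-\vw}{\vz^+-\vw^+}$, and the first claim follows by Cauchy--Schwarz. For the second, let $s:=\norm{\vz-\vz^+}=h(\vz)-h(\vz^+)$. By \eqref{eq:subgrad},
\[
\norm{\vz^+-\vu}^2-\norm{\vz-\vu}^2=2\inprod{\vz-\vz^+}{\vu-\vz^+}-s^2\le2\eta\,(h(\vu)-h(\vz))+2\eta s-s^2,
\]
and $2\eta s-s^2\le\eta^2$.
\end{proof}

\begin{algorithm}[ht]
\caption{$\mathsf{PrivateMedian}(\calD)$}\label{alg:main}
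\begin{algorithmic}[1]
\STATE $\vy_0\gets\vm(\calD)$, \ $\hr\gets\mathsf{Radius}(\calD)$
\STATE $\beta\gets10^{-5}\alpha$, \ $K\gets\lceil\log_2(L\max(n,\beta^{-2}))\rceil$, \ $T\gets2^K$
\FOR{$k=0,\dots,K$}
\STATE $(T_k,\,D_k,\,\eta_k,\,\sigma_k)\gets\Par{2^{-k}T,\ \ 8^{-k}\cdot4\hr,\ \ 16^{-k}\cdot\frac{\hr}{\beta T},\ \ 16^{-k}\cdot\frac{\hr}{2\sqrt{d+L}}}$
\STATE $\vc_k\gets\vy_k+\sigma_k\vg_k$ for $\vg_k\sim\Nor(\mathbf 0,\id_d)$
\STATE $\calK_k\gets\ball(\vc_k,D_k)$, \ $\vz_{k,0}\gets\vc_k$
\FOR{$t=0,\dots,T_k-1$}
\STATE $\vz_{k,t+1}\gets\Pi_{\calK_k}(\Step_{\vx_i,\eta_k}(\vz_{k,t}))$ for a fresh uniform index $i=i(k,t)\in[n]$
\ENDFOR
\STATE $\vy_{k+1}\gets\frac1{T_k}\sum_{0\le t<T_k}\vz_{k,t}$
\ENDFOR
\STATE \textbf{Return:} $\hvx\gets\vc_K$
\end{algorithmic}
\end{algorithm}

Each phase of Algorithm~\ref{alg:main} adds noise to the current point, then optimizes over a ball large enough to undo that noise. There are fewer than $2T$ steps in all. Since $T_K=1$, the output $\vc_K$ equals $\vy_{K+1}$.

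\subsection{Privacy of Algorithm~\ref{alg:main}}

\begin{lemma}\label{lem:privacy}
Algorithm~\ref{alg:main} is $(\eps,\delta)$-DP.
\end{lemma}
\begin{proof}
Fix neighbors $\calD,\calD'$. Let $\calI$ be the sequence of sampled indices, which is independent of $\hr$ and of the Gaussian noise. Let $H_k$ count how often phase $k$ samples the index where $\calD$ and $\calD'$ differ, and let $H:=\sum_kH_k$. Since $\E e^H\le(1+\frac{e-1}n)^{2T}\le e^{4T/n}$, we have $\Pr[H>\frac{5T}n]\le e^{-T/n}\le\frac\delta4$.

Call a pair $(\hr,\calI)$ \emph{good} if $H\le\frac{5T}n$ and $\ball(\vm(\calD),\hr)$ is heavy for $\calD$. By Lemma~\ref{lem:radius}, the run on $\calD$ produces a good pair with probability $\ge1-\frac\delta2$.

Fix a good pair, and let $P_{\hr,\calI}$ and $P'_{\hr,\calI}$ be the laws of $(\vc_0,\dots,\vc_K)$ when this pair is used with $\calD$ and with $\calD'$. Lemma~\ref{lem:trim} gives $\norm{\vy_0-\vy_0'}\le\frac{24\hr}n$. Next, $\vy_{k+1}$ and $\vy'_{k+1}$ are functions of $\vc_k$, so compare the two runs of phase $k$ from the same $\vc_k$. A step toward a shared point does not increase the distance between them (Lemma~\ref{lem:step}), and neither does a projection. Each of the other $H_k$ steps increases it by at most $2\eta_k$. Thus $\norm{\vy_{k+1}-\vy'_{k+1}}\le2\eta_kH_k$. Lemma~\ref{lem:gauss} now applies, because by \eqref{eq:n},
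\[
\frac{24\hr}{n\sigma_0}+\sum_{k<K}\frac{2\eta_kH_k}{\sigma_{k+1}}
\le\sqrt{d+L}\Par{\frac{48}n+\frac{64H}{\beta T}}
\le\frac{368\sqrt{d+L}}{\beta n}\le\frac\eps{4\sqrt L}.
\]
Finally, let $p,p'$ be the laws of $(\hr,\calI)$ on $\calD,\calD'$, so that $p\le e^{\eps/2}p'$ by Lemma~\ref{lem:radius}. Writing $\calA$ for Algorithm~\ref{alg:main}, every event $\calE$ satisfies
\[
\Pr[\calA(\calD)\in\calE]\le\frac\delta2+\sum_{(\hr,\calI)\text{ good}}p(\hr,\calI)\Par{e^{\eps/2}P'_{\hr,\calI}(\vc_K\in\calE)+\frac\delta4}\le e^\eps\Pr[\calA(\calD')\in\calE]+\delta.\qedhere
\]
\end{proof}

\subsection{Utility of Algorithm~\ref{alg:main}}

\begin{lemma}\label{lem:utility}
Condition on a value of $\hr$ for which $\ball(\vm(\calD),\hr)$ is heavy. Then $f(\hvx)-f(\vxs)\le42\beta\hr$ with probability $\ge1-\frac{3\delta}4$.
\end{lemma}
\begin{proof}
Let $\vu_k$ be the least-norm minimizer of $f$ over $\calK_k$; it is determined by $\vc_k$. By \eqref{eq:gauss}, we have $\norm{\vg_k}\le2^{k+1}\sqrt{d+L}$ for all $k$, except with probability $\sum_k\exp(-4^kL)\le\frac\delta2$. On this event $\norm{\vc_k-\vy_k}\le8^{-k}\hr$, so $\vy_k\in\calK_k$. Also $\vxs\in\calK_0$, since $\norm{\vxs-\vy_0}\le3\hr$ by Lemma~\ref{lem:gm}. Therefore $f(\vu_k)\le f(\vy_k)$ and $f(\vu_0)=f(\vxs)$. As $\hvx=\vy_{K+1}$, telescoping gives
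\begin{equation}\label{eq:telescope}
f(\hvx)-f(\vxs)\le\sum_{k=0}^K\big(f(\vy_{k+1})-f(\vu_k)\big).
\end{equation}
We bound the right side without conditioning on that event. With $i=i(k,t)$, let
\[
X_{k,t}:=\frac1{T_k}\Big(\big(f(\vz_{k,t})-f(\vu_k)\big)-\big(f_i(\vz_{k,t})-f_i(\vu_k)\big)\Big).
\]
Average the second bound of Lemma~\ref{lem:step} over phase $k$, with $\vu=\vu_k$. The squared distances telescope, because projecting onto $\calK_k$ does not increase the distance to $\vu_k$. By convexity of $f$ and $T\ge\beta^{-2}$,
\[
f(\vy_{k+1})-f(\vu_k)\le\frac{D_k^2}{2\eta_kT_k}+\frac{\eta_k}2+\sum_tX_{k,t}\le\frac{9\beta\hr}{2^k}+\sum_tX_{k,t}.
\]
Taken in order across all phases, the $X_{k,t}$ are martingale differences. They satisfy $|X_{k,t}|\le4D_k/T_k$, as $f$ and $f_i$ are $1$-Lipschitz. The squares of these bounds sum to
\[
\sum_k\frac{16D_k^2}{T_k}=\frac{256\hr^2}T\sum_k32^{-k}\le\frac{288\hr^2}T .
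\]
By Fact~\ref{fact:azuma}, $\sum_{k,t}X_{k,t}\le24\hr\sqrt{L/T}\le24\beta\hr$ except with probability $\frac\delta4$. The right side of \eqref{eq:telescope} is then at most $18\beta\hr+24\beta\hr$.
\end{proof}

The main theorem follows by collecting these bounds.

\begin{theorem}\label{thm:main}
Let $(\alpha,\eps,\delta)\in(0,1]^3$ and $0<r\le8R$, and let $n$ satisfy \eqref{eq:n}. Algorithm~\ref{alg:main} is $(\eps,\delta)$-DP on datasets of $n$ points in $\ball(\mathbf 0,R)$. If $r\le4\reff$, then with probability $\ge1-\delta$ its output satisfies
\[
f_\calD(\hvx)\le f_\calD(\vxs)+\frac{\alpha}{10}\reff\le(1+\alpha)f_\calD(\vxs).
\]
Its runtime is $O((nd+\frac d{\alpha^2})\log\frac4\delta+n\log\frac{200R}r)$.
\end{theorem}
\begin{proof}
Privacy is Lemma~\ref{lem:privacy}. By Lemmas~\ref{lem:radius} and~\ref{lem:utility}, with probability $\ge1-\delta$ the excess error is at most $42\beta\cdot200\reff\le\frac\alpha{10}\reff$. This is at most $\alpha f(\vxs)$ by Lemma~\ref{lem:gm}.

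Computing $\vm(\calD)$ and the $n$ distances to it takes $O(nd)$ time. Each of the $J+1$ scores then takes $O(n)$ time. The phases take $O(Td)$ time in total, and $T=O(L(n+\alpha^{-2}))$.
\end{proof}

\appendix

\section{Discussion of the \texorpdfstring{\cite{KLTY25}}{[KLTY25]} sample complexity}\label{app:aspect}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It explains why \eqref{eq:n} must involve $\frac Rr$.

As printed, Theorem 4 of \cite{KLTY25} asks only for $n\ge C\sqrt d\,\Lambda^{2.5}/(\alpha\eps)$. Take $d=\alpha=1$ and $\eps=0.1$. The requirement is then polylogarithmic in $\frac1\delta$, so for any $C$ it is met by $\delta=\frac1{50n^2}$ and a large enough $n$. The proposition below shows that no algorithm has the stated guarantee for this $n$ and all $R$. Its proof adapts the shared-prefix reduction of \cite{BNSV15}.

\begin{fact}[Consequence of Theorem 3.2, \cite{BNSV15}]\label{fact:interior}
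For every $n$ there is an $N$ such that no $(0.1,\frac1{50n^2})$-DP algorithm maps every $(a_1,\dots,a_n)\in[N]^n$ to an integer in $[\min_ia_i,\max_ia_i]$ with probability $\ge\frac34$.
\end{fact}

\begin{proposition}
Let $d=1$, $n\ge2$, $\delta=\frac1{50n^2}$, and $r=\frac1n$. If $R$ is large enough, no $(0.1,\delta)$-DP algorithm on $[-R,R]^n$ achieves $f_\calD(\hat x)\le2f_\calD(x_\star)$ with probability $\ge1-\delta$ on every $\calD$ with $r\le4\reff$.
\end{proposition}
\begin{proof}
Take $N$ from Fact~\ref{fact:interior} and $R\ge100^N+1$, and suppose such an algorithm exists. Given $(a_i)\in[N]^n$ with minimum $a_-$ and maximum $a_+$, draw $z$ uniformly from $[0,100^N)$ and run the algorithm on the points
\[
x_i:=100^{a_i}\left\lfloor\frac z{100^{a_i}}\right\rfloor+\frac in .
\]
Output the least $a\in[N]$ with $|\hat x-z|\le3\cdot100^a$, or $N$ if there is none. For fixed $z$, each $x_i$ depends only on $a_i$, so this procedure is $(0.1,\delta)$-DP.

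The $x_i$ are distinct multiples of $\frac1n$, so $\reff\ge\frac1{2n}$ and the utility guarantee applies. With probability $\ge1-\delta$, the triangle inequality then gives $|\hat x-z|\le f(\hat x)+f(z)\le3f(z)\le3\cdot100^{a_+}$, and so $a\le a_+$.

The points depend on $z$ only through $\lfloor z/100^{a_-}\rfloor$. Given this value and $\hat x$, the variable $z$ is uniform on an interval of length $100^{a_-}$. The event $a<a_-$ requires $|\hat x-z|\le3\cdot100^{a_--1}$, so it has probability at most $0.06$. Thus $a_-\le a\le a_+$ with probability $\ge0.94-\delta>\frac34$, contradicting Fact~\ref{fact:interior}.
\end{proof}

\end{document}
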